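\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of well-posedness for the MMT equation]{A short proof of unconditional well-posedness for the MMT equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Panthee, Patterson and Wang that the periodic Majda--McLaughlin--Tabak (MMT) equation is unconditionally locally well-posed, and we remove one of its restrictions on the Sobolev index. The a priori bound and the uniqueness each follow from one integration in time of a product of four Fourier coefficients. No Bourgain spaces, Strichartz estimates, commutator estimates or dyadic decompositions are needed.
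\end{abstract}

\maketitle

\section{Introduction}

This note concerns the periodic initial value problem (IVP)
\begin{equation}\label{eq}
\begin{cases}
i\partial_t u+D_x^{\alpha}u=\nu D_x^{2\beta}(|u|^2u),\\
u(x,0)=\phi(x),
\end{cases}
\qquad x\in\T=\R/2\pi\Z.
\end{equation}
Here $u$ takes complex values, $1<\alpha\le2$, $\beta\ge0$, $\nu=\pm1$, and $D_x^\sigma$ is the Fourier multiplier with symbol $|k|^\sigma$, with $D_x^0$ the identity. The substitution $u=D_x^\beta v$ leads to \eqref{eq} from the equation
\begin{equation}\label{MMT}
i\partial_t v+D_x^{\alpha}v=\nu D_x^{\beta}\big(|D_x^\beta v|^2D_x^\beta v\big),
\end{equation}
which Majda, McLaughlin and Tabak \cite{MMT} proposed as a model of wave turbulence.

For $\beta=0$, low regularity well-posedness and unconditional uniqueness were studied in \cite{CHKL,Kishimoto}. The problem on the line was treated by a fixed point argument in \cite{PPW-line}. On the torus, Panthee, Patterson and Wang \cite{PPW} showed that the flow map fails to be $C^3$ when $\beta>0$. They proved well-posedness in the following sense by the energy method of \cite{MV,MT}.

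\begin{definition}\label{def:sol}
Let $s>\frac12$ and $\phi\in H^s(\T)$. A \emph{solution} of \eqref{eq} on $[0,T]$ is a function $u\in L^\infty([0,T];H^s(\T))$ such that, for all $\psi\in C_c^\infty(\T\times[0,T))$,
\[
\int_0^T\!\!\int_\T\Big(u\,\overline{(i\partial_t+D_x^\alpha)\psi}-\nu|u|^2u\,\overline{D_x^{2\beta}\psi}\Big)\,dx\,dt
=i\int_\T\phi\,\overline{\psi(\cdot,0)}\,dx.
\]
\end{definition}

\begin{definition}
The IVP \eqref{eq} is \emph{unconditionally locally well-posed} in $H^s(\T)$ if for every $R>0$ there is $T=T(R)>0$ with the following properties.
\begin{itemize}
\item Each $\phi$ with $\|\phi\|_{H^s}\le R$ is the datum of a solution $u\in C([0,T];H^s(\T))$.
\item No other solution in $L^\infty([0,T];H^s(\T))$ has this datum.
\item The map $\phi\mapsto u$ from $\{\|\phi\|_{H^s}\le R\}$ to $C([0,T];H^s(\T))$ is continuous.
\end{itemize}
\end{definition}

Our purpose is to give a short, self-contained proof of the following result.

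\begin{thm}\label{main}
Suppose that $1<\alpha\le2$, $0\le\beta\le\alpha/4$, $s>\frac12$ and
\begin{equation}\label{hyp}
s\ge\frac32\beta+\frac{2-\alpha}{4}.
\end{equation}
Then \eqref{eq} is unconditionally locally well-posed in $H^s(\T)$.
\end{thm}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{PPW}, endpoints included. That theorem also assumes $s\ge\beta+1-\frac\alpha2$, so the range of $s$ above is strictly larger when $\frac{\alpha-1}2<\beta<1-\frac\alpha2$.
\end{remark}

For $\beta>0$ both \eqref{eq} and \eqref{MMT} conserve the mean, and $D_x^\beta$ is an isomorphism between the mean-zero subspaces of $H^s$ and $H^{s-\beta}$. The theorem therefore transfers to the original model.

\begin{cor}
If $1<\alpha\le2$, $0\le\beta\le\alpha/4$, $s>\beta+\frac12$ and $s\ge\frac52\beta+\frac{2-\alpha}4$, then the IVP for \eqref{MMT} is unconditionally locally well-posed in $H^s(\T)$.
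\end{cor}

\begin{remark}
Three observations make the proof short.
\begin{enumerate}
\item The symbol in the energy identity and the resonance function $\Omega$ are second differences of two functions of one variable. Comparing the second derivatives of these functions bounds the symbol by a multiple of $|\Omega|$ in all frequency regions at once.
\item After integration in time, the boundary term at time $t$ is bounded by the initial term and the remainder (Lemma \ref{lem:time}). We thus need no coercive modified energy, and both estimates lead directly to Gr\"onwall's inequality.
\item We measure the difference $w=u-v$ of two solutions in $H^{-\beta}$, the norm of the conserved mass, where \cite{PPW} uses $H^{s-1}$. In this norm the term $(|u|^2+|v|^2)w$ cancels exactly, and a single quadrilinear sum remains.
\end{enumerate}
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The Galerkin scheme and Lemma \ref{lem:res}(i), with its double integral formula, are as in \cite{PPW}. Dividing a symmetrised energy symbol by $\Omega$ is the correction term method of \cite{CKSTT,KochTataru}; see \cite{MS} for the fractional Schr\"odinger equation. Integration by parts in time as a route to unconditional uniqueness goes back to \cite{BIT}. Weighted energies were used to prove continuity of a flow in \cite{KochTzvetkov}, and our weights are modelled on the equicontinuity criterion of \cite{KV}. Case 3 in Section \ref{sec:diff} is a form of the counting behind the periodic $L^4$ estimate \cite{Bourgain}.

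The work closest in method is that of L\"u \cite{Lu} on wave kinetic theory for \eqref{MMT} with $\beta<\alpha/4$. It uses the double integral formula and a normal form to prove an energy inequality for small solutions in $H^q$, for integers $q\ge10$. It also compares a smooth solution with an approximate one by a normal form estimate in $L^2$, which corresponds to $H^{-\beta}$ for \eqref{eq}. We use no result of these papers without proof.
\end{remark}

\medskip
\noindent{\bf Organisation of the paper:}
Section \ref{sec:prelim} fixes notation and recalls a product estimate. Section \ref{sec:res} contains the two lemmas through which dispersion enters. We prove the a priori bound in Section \ref{sec:apriori} and the difference bound in Section \ref{sec:diff}. Section \ref{sec:proof} deduces Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

Implicit constants in $\les$ depend only on $\alpha,\beta,s$. We put $\jb{k}=\max(1,|k|)$, identify a distribution $f=\sum_kf_ke^{ikx}$ with its sequence of Fourier coefficients, and set
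\[
\|f\|_{H^\sigma}^2=\sum_{k\in\Z}\jb{k}^{2\sigma}|f_k|^2,\qquad \|f\|_{\ell^1}=\sum_{k\in\Z}|f_k|.
\]
The projection onto the frequencies $|k|\le n$ is denoted by $\Pi_n$. Throughout, $1<\alpha\le2$, $0\le\beta\le\alpha/4$ and $s>\frac12$. In particular $\beta\le\frac12<s$ and $\|f\|_{\ell^1}\les\|f\|_{H^s}$.

\begin{lem}\label{lem:prod}
If $|\sigma|\le s$, then $\|fg\|_{H^\sigma}\les\|f\|_{H^s}\|g\|_{H^\sigma}$.
\end{lem}

\begin{proof}
For $0\le\sigma\le s$ we have $\jb{k+l}^\sigma\les\jb{l}^\sigma+\jb{k}^s\jb{l}^{\sigma-s}$. Young's inequality gives
\[
\|fg\|_{H^\sigma}\les\|f\|_{\ell^1}\|g\|_{H^\sigma}+\|f\|_{H^s}\sum_l\jb{l}^{\sigma-s}|g_l|\les\|f\|_{H^s}\|g\|_{H^\sigma}.
\]
The case $\sigma<0$ follows by duality.
\end{proof}

Let $F(u)=|u|^2u$. The identity
\begin{equation}\label{Fid}
F(u)-F(v)=(|u|^2+|v|^2)w+uv\overline w,\qquad w=u-v,
\end{equation}
and Lemma \ref{lem:prod} show that
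\begin{equation}\label{Flip}
\|F(u)-F(v)\|_{H^\sigma}\les\big(\|u\|_{H^s}+\|v\|_{H^s}\big)^2\|u-v\|_{H^\sigma},\qquad|\sigma|\le s.
\end{equation}

Expanding the test function in Definition \ref{def:sol} in a Fourier series, we see that $u\in L^\infty([0,T];H^s)$ is a solution exactly when each $u_k$ agrees almost everywhere with a Lipschitz function satisfying
\begin{equation}\label{ode}
\dot u_k=i|k|^\alpha u_k-i\nu|k|^{2\beta}F(u)_k\quad\text{a.e.},\qquad u_k(0)=\phi_k.
\end{equation}
We always use these representatives. By Fatou's lemma, $\|u(t)\|_{H^s}\le\|u\|_{L^\infty([0,T];H^s)}$ then holds for every $t\in[0,T]$.

Finally, let
\[
\Gamma=\{(k_1,k_2,k_3,k_4)\in\Z^4:k_1-k_2+k_3-k_4=0\}.
\]
For nonnegative sequences $f^1,\dots,f^4$ and any $i\ne j$,
\begin{equation}\label{young}
\sum_\Gamma f^1_{k_1}f^2_{k_2}f^3_{k_3}f^4_{k_4}\le\|f^i\|_{\ell^2}\|f^j\|_{\ell^2}\prod_{l\ne i,j}\|f^l\|_{\ell^1}.
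\end{equation}
To see this, fix the two frequencies other than $k_i,k_j$ and apply the Cauchy--Schwarz inequality.

\section{Resonance Relation and Integration in Time}\label{sec:res}

For a point of $\Gamma$ and a function $g$ on $\R$, we write
\begin{gather*}
p=k_1-k_2=k_4-k_3,\qquad q=k_3-k_2=k_4-k_1,\qquad N=\max_j\jb{k_j},\\
[g]=g(k_1)-g(k_2)+g(k_3)-g(k_4).
\end{gather*}
The resonance function is $\Omega=|k_1|^\alpha-|k_2|^\alpha+|k_3|^\alpha-|k_4|^\alpha$.

\begin{lem}[Resonance relation]\label{lem:res}
The following hold at every point of $\Gamma$.
\begin{enumerate}
\item[(i)] $|\Omega|\gtrsim|pq|N^{\alpha-2}$.
\item[(ii)] If $g\in C^2(\R)$ and $|g''(\xi)|\le K|\xi|^{\alpha-2}$ for $0<|\xi|\le N$, then $|[g]|\les K|\Omega|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $pq=0$, then $[g]=\Omega=0$. Otherwise, put $\xi=k_2+xp+yq$. Two applications of the fundamental theorem of calculus give
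\[
[g]=-pq\int_0^1\!\!\int_0^1g''(\xi)\,dx\,dy,\qquad
\Omega=-\alpha(\alpha-1)\,pq\int_0^1\!\!\int_0^1|\xi|^{\alpha-2}\,dx\,dy.
\]
The second formula is valid because the derivative of $|\xi|^\alpha$ is locally absolutely continuous for $\alpha>1$. At the corners of the unit square $\xi$ takes the values $k_1,\dots,k_4$, so $|\xi|\le N$ on the whole square. Both claims follow.
\end{proof}

\begin{lem}[Integration in time]\label{lem:time}
If $G$ is a complex Lipschitz function on $[0,t]$ and $\Omega\in\R$, then
\[
|\Omega|\,\Big|\int_0^tG\,dt'\Big|\le2|G(0)|+2\int_0^t|\dot G-i\Omega G|\,dt'.
\]
\end{lem}

\begin{proof}
Put $r=\dot G-i\Omega G$. Then $i\Omega\int_0^tG=G(t)-G(0)-\int_0^tr$. Since $\frac{d}{dt}(e^{-i\Omega t}G)=e^{-i\Omega t}r$, we also have $|G(t)|\le|G(0)|+\int_0^t|r|$.
\end{proof}

\section{Estimates on Solutions}\label{sec:apriori}

For $M\ge1$ define
\[
m(\xi)=m_M(\xi)=\frac{|\xi|^{s+1}}{(M^2+\xi^2)^{1/2}},\qquad\|f\|_{s,M}^2=\sum_km(k)^2|f_k|^2.
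\]
These seminorms measure the high frequency tail of $f\in H^s$, in the sense that
\begin{equation}\label{tail}
\frac12\sum_{|k|\ge M}\jb{k}^{2s}|f_k|^2\le\|f\|_{s,M}^2\le\|f\|_{H^s}^2,
\qquad\lim_{M\to\infty}\|f\|_{s,M}=0.
\end{equation}
We estimate them along the finite-dimensional Galerkin system
\begin{equation}\label{gal}
i\partial_tu+D_x^\alpha u=\nu\Pi_nD_x^{2\beta}F(u),\qquad u=\Pi_nu,\qquad u(0)=\Pi_n\phi.
\end{equation}
Condition \eqref{hyp} is not needed in this section.

\begin{prop}[A priori estimate]\label{prop:apriori}
Let $\beta>0$ and $R>0$. There are $T=T(R)>0$ and $C_R$, independent of $n$, such that for $\|\phi\|_{H^s}\le R$ the solution of \eqref{gal} exists on $[0,T]$ and satisfies
\begin{equation}\label{apriori}
\|u(t)\|_{H^s}\le C_R,\qquad\|u(t)\|_{s,M}\le C_R\|\phi\|_{s,M}\qquad(0\le t\le T,\ M\ge1).
\end{equation}
\end{prop}

\begin{proof}
All constants below are independent of $M$ and $n$. Put
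\[
g(\xi)=|\xi|^{2\beta}m(\xi)^2=\frac{|\xi|^{2s+2\beta+2}}{M^2+\xi^2},\qquad
G=u_{k_1}\overline{u_{k_2}}u_{k_3}\overline{u_{k_4}}.
\]
The product $G$ is unchanged by $k_1\leftrightarrow k_3$ and by $k_2\leftrightarrow k_4$, and it is conjugated by $(k_1,k_3)\leftrightarrow(k_2,k_4)$. Hence
\begin{equation}\label{energy}
\frac{d}{dt}\|u\|_{s,M}^2=2\nu\sum_\Gamma g(k_4)\Im G=-\frac\nu2\sum_{\Gamma\setminus\{0\}}[g]\,\Im G.
\end{equation}

We first bound the symbol. The function $g$ is $C^2$, and differentiation gives $|g''(\xi)|\les g(\xi)/\xi^2$. Since $s>\beta$, the function $h(\xi)=|\xi|^{-2\beta}m(\xi)^2$ increases with $|\xi|$. Using $4\beta\le\alpha$, we find
\[
|\xi|^{2-\alpha}|g''(\xi)|\les|\xi|^{2\beta-\alpha}m(\xi)^2\le
\begin{cases}
h(\xi)\le h(N),&1\le|\xi|\le N,\\
M^{-2}\le2h(1)\le2h(N),&0<|\xi|\le1.
\end{cases}
\]
By Lemma \ref{lem:res}(ii),
\begin{equation}\label{symbol}
|[g]|\les N^{-2\beta}m(N)^2|\Omega|.
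\end{equation}

Next let $a_k=|u_k|+|F(u)_k|$. By \eqref{gal} and the product rule,
\[
|\dot G-i\Omega G|\le N^{2\beta}a_{k_1}a_{k_2}a_{k_3}a_{k_4}.
\]
This loss of $N^{2\beta}$ is cancelled by \eqref{symbol}, and Lemma \ref{lem:time} gives
\begin{equation}\label{oneterm}
\Big|[g]\int_0^tG\,dt'\Big|\les m(N)^2\Big(\prod_{j=1}^4|\phi_{k_j}|+\int_0^t\prod_{j=1}^4a_{k_j}\,dt'\Big).
\end{equation}

It remains to sum over the frequencies. The weight $m$ increases with $|\xi|$ and satisfies $m(3\xi)\le3^{s+1}m(\xi)$. On $\Gamma\setminus\{0\}$ at least two of the $|k_j|$ are at least $N/3$, so
\[
m(N)^2\les\sum_{i<j}m(k_i)m(k_j).
\]
Likewise $m(k_4)\les m(k_1)+m(k_2)+m(k_3)$ on $\Gamma$, and Young's inequality gives
\[
\|a\|_{s,M}\les(1+\|u\|_{\ell^1})^2\|u\|_{s,M},\qquad\|a\|_{\ell^1}\le(1+\|u\|_{\ell^1})^3.
\]
Integrating \eqref{energy} and summing \eqref{oneterm} by means of \eqref{young}, we obtain
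\begin{equation}\label{tame}
\|u(t)\|_{s,M}^2\les(1+\|\phi\|_{\ell^1}^2)\|\phi\|_{s,M}^2+\int_0^t(1+\|u\|_{\ell^1})^{10}\|u\|_{s,M}^2\,dt'.
\end{equation}

Take $M=1$ first. The zero mode of $u$ is constant because $\beta>0$. By \eqref{tail} and \eqref{tame}, the function $y=1+\|u\|_{H^s}^2$ therefore satisfies
\[
y(t)\le Y+C\int_0^ty^6\,dt',\qquad Y=C(1+R^2)^2,
\]
for some $C=C(\alpha,\beta,s)$. Set $T=(2^7CY^5)^{-1}$. If $t\le T$ and $y\le2Y$ on $[0,t]$, then $y(t)\le\frac32Y$. By continuity, the solution exists on $[0,T]$ and $y\le2Y$ there. This is the first bound in \eqref{apriori}. The second now follows from \eqref{tame} and Gr\"onwall's inequality.
\end{proof}

\section{Estimate on differences}\label{sec:diff}

We only need to compare solutions with the same datum.

\begin{prop}\label{prop:diff}
Let $\beta>0$ and assume \eqref{hyp}. Let $T>0$, and let $u,v\in L^\infty([0,T];H^s)$ be solutions of \eqref{eq} with the same datum. Then $w=u-v$ satisfies
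\[
\|w(t)\|_{H^{-\beta}}^2\le C\int_0^t\|w(t')\|_{H^{-\beta}}^2\,dt',\qquad0\le t\le T,
\]
where $C$ depends only on $\alpha,\beta,s$ and the norms of $u,v$ in $L^\infty([0,T];H^s)$.
\end{prop}

\begin{proof}
Put $Z=F(u)-F(v)$. By \eqref{ode}, the zero mode of $w$ vanishes, and
\[
|k|^{-2\beta}|w_k(t)|^2=2\nu\Im\int_0^tZ_k\overline{w_k}\,dt'\qquad(k\ne0).
\]
We sum over $k$ and use Parseval's identity. Since $\Im(Z\overline w)=\Im(uv\overline w^{\,2})$ by \eqref{Fid},
\begin{equation}\label{diffid}
\|w(t)\|_{H^{-\beta}}^2=2\nu\Im\sum_\Gamma\int_0^tG\,dt',\qquad G=u_{k_1}\overline{w_{k_2}}v_{k_3}\overline{w_{k_4}}.
\end{equation}
Sums and integrals may be interchanged here because $u,v,w,Z$ are bounded in $\ell^1$.

Define
\[
a_k=|u_k|+|v_k|+|F(u)_k|+|F(v)_k|,\qquad b_k=|w_k|+|Z_k|,\qquad P=a_{k_1}b_{k_2}a_{k_3}b_{k_4}.
\]
By \eqref{Flip}, $\|a\|_{H^s}\le C$ and $\|b\|_{H^{-\beta}}\le C\|w\|_{H^{-\beta}}$. We have $G(0)=0$ and $|G|\le P$, while \eqref{ode} gives $|\dot G-i\Omega G|\le N^{2\beta}P$. Lemma \ref{lem:time} therefore yields
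\[
\big(N^{2\beta}+|\Omega|\big)\Big|\int_0^tG\,dt'\Big|\le3N^{2\beta}\int_0^tP\,dt'.
\]
In view of \eqref{diffid}, the proposition follows once we prove, for nonnegative sequences $a$ and $b$, the estimate
\begin{equation}\label{quad}
\sum_\Gamma W\,a_{k_1}b_{k_2}a_{k_3}b_{k_4}\les\|a\|_{H^s}^2\|b\|_{H^{-\beta}}^2,
\qquad W=\frac{N^{2\beta}}{N^{2\beta}+|\Omega|}.
\end{equation}

To prove \eqref{quad}, write $A_k=\jb{k}^sa_k$ and $B_k=\jb{k}^{-\beta}b_k$, and normalise so that $\|A\|_{\ell^2}=\|B\|_{\ell^2}=1$. Lemma \ref{lem:res}(i) gives
\begin{equation}\label{W}
W\les\frac{\lambda^2}{\lambda^2+|pq|},\qquad\lambda=N^{\beta+1-\alpha/2}\ge1,
\end{equation}
and \eqref{hyp} can be written as
\begin{equation}\label{hyp2}
2(s-\beta)\ge\beta+1-\alpha/2.
\end{equation}
The summand in \eqref{quad} is invariant under $k_1\leftrightarrow k_3$, which exchanges $p$ and $q$. It is also invariant under $(k_1,k_2)\leftrightarrow(k_3,k_4)$, which changes the signs of $p$ and $q$. We may thus restrict the sum to
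\[
|p|\le|q|,\qquad N=\max(\jb{k_1},\jb{k_2}).
\]
There are three cases.

\medskip
\noindent{\it Case 1: $N/4\le|p|\le|q|$.}
By \eqref{W} and $4\beta\le\alpha$,
\[
W\les N^{2\beta-\alpha}\le N^{-2\beta}\le\jb{k_2}^{-\beta}\jb{k_4}^{-\beta}.
\]
By \eqref{young}, the contribution of this case is $\les\|a\|_{\ell^1}^2\|B\|_{\ell^2}^2\les1$.

\medskip
\noindent{\it Case 2: $|p|<N/4\le|q|$.}
Here $\jb{k_1}\ge3N/4$, so $a_{k_1}b_{k_2}\les N^{\beta-s}A_{k_1}B_{k_2}$. Put
\[
\theta=\beta+\tfrac12\le1,\qquad\varepsilon=s-\beta-\theta(2\beta+1-\alpha).
\]
By \eqref{hyp2},
\[
2\varepsilon\ge\beta+1-\tfrac\alpha2-(2\beta+1)(2\beta+1-\alpha)=\theta(\alpha-4\beta)+\beta(\alpha-1)>0.
\]
For $p\ne0$, \eqref{W} gives $W\les\min(1,N^{2\beta+1-\alpha}/|p|)\le(N^{2\beta+1-\alpha}/|p|)^\theta$. Thus $N^{\beta-s}W\les N^{-\varepsilon}|p|^{-\theta}$, and since $|p|\le N$,
\[
N^{\beta-s}W\les\jb{p}^{-\beta-\frac12-\varepsilon}.
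\]
This bound also holds for $p=0$, because $s>\beta$. The contribution of this case is therefore at most a constant times
\[
\sum_p\jb{p}^{-\beta-\frac12-\varepsilon}\Big(\sum_{k_2}A_{k_2+p}B_{k_2}\Big)\Big(\sum_{k_3}a_{k_3}b_{k_3+p}\Big).
\]
The first inner sum is at most $1$. The second is the $p$-th Fourier coefficient of the product $\overline ab$ on $\T$. By the Cauchy--Schwarz inequality in $p$ and Lemma \ref{lem:prod}, the total is $\les\|\overline ab\|_{H^{-\beta}}\les1$.

\medskip
\noindent{\it Case 3: $|p|\le|q|<N/4$.}
Any two of the frequencies differ by less than $N/2$, so $N/2\le\jb{k_j}\le N$ for all $j$. By \eqref{hyp2} we have $N^{2\beta-2s}\le\lambda^{-1}$. Together with \eqref{W} and $|pq|\ge p^2$, this gives
\[
W\,a_{k_1}b_{k_2}a_{k_3}b_{k_4}\les\frac{\lambda}{\lambda^2+p^2}\big(A_{k_1}^2A_{k_3}^2+B_{k_2}^2B_{k_4}^2\big).
\]
For fixed $k_1,k_3$, the point of $\Gamma$ is determined by $p$, and $\lambda$ is comparable to the fixed number $\mu=\jb{k_1}^{\beta+1-\alpha/2}\ge1$. Since $\sum_{p\in\Z}\mu/(\mu^2+p^2)\le1+\pi$, the first term contributes $\les\|A\|_{\ell^2}^4=1$. Fixing $k_2,k_4$ instead gives the same bound for the second term.

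\medskip
This proves \eqref{quad}, and with it the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Suppose first that $\beta=0$. By \eqref{ode}, the solutions in $L^\infty([0,T];H^s)$ are exactly those of the Duhamel equation, and by \eqref{Flip} the nonlinearity is Lipschitz on bounded subsets of $H^s$. The theorem then follows from the contraction principle in $C([0,T];H^s)$ and Gr\"onwall's inequality.

From now on $\beta>0$. Fix $R>0$, and let $T$ and $C_R$ be given by Proposition \ref{prop:apriori}. One compactness statement gives both existence and continuous dependence.

\begin{lem}\label{lem:comp}
Let $\phi^n\to\phi$ in $H^s$. Suppose that $u^n\in C([0,T];H^s)$ solves either \eqref{eq} or the $n$-th system \eqref{gal}, and satisfies \eqref{apriori}, in each case with $\phi^n$ in place of $\phi$. Then a subsequence converges in $C([0,T];H^s)$ to a solution of \eqref{eq} with datum $\phi$, and this solution satisfies \eqref{apriori}.
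\end{lem}

\begin{proof}
For each $k$, the equation and \eqref{apriori} show that the functions $u^n_k$ are bounded and Lipschitz on $[0,T]$, uniformly in $n$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which each $u^n_k$ converges uniformly. By \eqref{tail} and \eqref{apriori},
\[
\limsup_{n\to\infty}\sup_{0\le t\le T}\|(1-\Pi_M)u^n(t)\|_{H^s}\le\sqrt2\,C_R\|\phi\|_{s,M},
\]
and the right-hand side tends to $0$ as $M\to\infty$. The subsequence is therefore Cauchy in $C([0,T];H^s)$. By \eqref{Flip}, its limit satisfies the integrated form of \eqref{ode}. The bounds \eqref{apriori} also pass to the limit.
\end{proof}

\begin{proof}[Proof of existence]
Let $\|\phi\|_{H^s}\le R$. By Proposition \ref{prop:apriori}, Lemma \ref{lem:comp} applies to the solutions of \eqref{gal}, with $\phi^n=\phi$. It gives a solution $u\in C([0,T];H^s)$ of \eqref{eq} that satisfies \eqref{apriori}.
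\end{proof}

\begin{proof}[Proof of unconditional uniqueness]
Let $u,v\in L^\infty([0,T'];H^s)$ be solutions with the same datum, where $T'>0$ is arbitrary. The function $t\mapsto\|u(t)-v(t)\|_{H^{-\beta}}^2$ is bounded. By Proposition \ref{prop:diff} and Gr\"onwall's inequality, it vanishes on $[0,T']$.
\end{proof}

\begin{proof}[Proof of continuous dependence]
Let $\phi^n\to\phi$ in $H^s$ with $\|\phi^n\|_{H^s}\le R$, and let $u^n$ and $u$ be the solutions constructed above. They satisfy \eqref{apriori}. By Lemma \ref{lem:comp}, every subsequence of $(u^n)$ has a further subsequence that converges in $C([0,T];H^s)$ to a solution with datum $\phi$. By uniqueness, this limit is $u$. Hence $u^n\to u$ in $C([0,T];H^s)$.
\end{proof}

\end{document}
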